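\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\D}{\slashed{\mathcal D}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{The critical Keller constant of Dirac operators\\ and the symmetry of optimal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
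We compute the smallest $\rL^p$ norm of a potential that can drive an eigenvalue of a massive Dirac operator on $\R^d$ across the whole spectral gap, for all $p\ge d\ge2$. This proves a conjecture of Dolbeault, Gontier, Pizzichillo and Van Den Bosch and extends it to every dimension. The critical potential is explicit and unique up to translations if $p>d$, and does not exist if $p=d$. Inside the gap, we prove that optimal potentials are radial and decreasing in two regimes: near the top of the gap for any $p>d$, and at any given energy for $p$ large.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

How low can the ground state of $-\Delta-V$ be if $\|V\|_p$ is prescribed? This question goes back to J.B.~Keller~\cite{Keller} in dimension one and to E.H.~Lieb and W.~Thirring~\cite{LT} in general. Schwarz symmetrization reduces it to an ordinary differential equation.

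The relativistic version was introduced by J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch in~\cite{DGPV}. They showed that optimal potentials exist and that the eigenvalue reaches the bottom of the gap at a \emph{critical norm} $\alpha_\star(p)$, which they computed for $d=1$. In higher dimensions no symmetrization is available, because a variable potential couples the spin to the motion. They obtained an explicit upper bound on $\alpha_\star(p)$ and conjectured that it is sharp for $d=2$ and $d=3$, see~\cite[Section~5.4]{DGPV}. They also asked whether optimal potentials are radial, see~\cite[Appendix~A]{DGPV}. We settle the conjecture, and we answer the question on symmetry in part of the range of parameters.

\medskip Let $d\ge2$ and $m>0$. Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $N\times N$ matrices whose squares are the identity, and set
\[
\D:=-\ri\,\al\cdot\nabla\,,\qquad\D_m:=\D+m\beta\,.
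\]
For $p\ge d$, $V\in\rL^p(\R^d,\R^+)$ and $\lambda\in(-m,m)$, the \emph{Birman-Schwinger operator}
\[
K_V(\lambda):=\sqrt V\,(\D_m-\lambda)^{-1}\sqrt V
\]
is compact and increases with $\lambda$. Moreover, $\lambda$ is an eigenvalue of $\D_m-V$ if and only if $1$ is an eigenvalue of $K_V(\lambda)$, see~\cite[Lemma~2.3 and Proposition~2.4]{DGPV}. Let $\mu_1(K_V(\lambda))$ be the top of its spectrum. As in~\cite{DGPV}, the Keller problem and the critical norm are defined by
\begin{equation}\label{Keller}
\alpha_D(\lambda,p):=\inf\big\{\|V\|_p\,:\,\mu_1(K_V(\lambda))=1\big\}\,,\qquad\alpha_\star(p):=\lim_{\lambda\to(-m)_+}\alpha_D(\lambda,p)\,.
\end{equation}
A minimizer in~\eqref{Keller} is called an \emph{optimal potential}. The optimal Keller estimate $\alpha\mapsto\Lambda_D(\alpha,p)$ of~\cite[Theorem~1.1]{DGPV} is obtained by inverting $\lambda\mapsto\alpha_D(\lambda,p)$. We also set
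\[
\mu_\star(V):=\lim_{\lambda\to(-m)_+}\mu_1(K_V(\lambda))\,.
\]

For $p>d$ and a unit vector $\phi\in\C^N$ with $\beta\phi=\phi$, let
\begin{equation}\label{explicit}
\ell:=\frac{p-d}{2m}\,,\qquad W_p(x):=\frac{p\,\ell}{\ell^2+|x|^2}\,,\qquad\Psi_{p,\phi}(x):=(p\,\ell)^{\frac{p-1}2}\,\frac{(\ell+\ri\,\al\cdot x)\,\phi}{(\ell^2+|x|^2)^{p/2}}\,.
\end{equation}
These are the functions found in~\cite{DGPV} for $d\le3$. Differentiation shows that $\Psi_{p,\phi}$ solves the \emph{nonlinear Dirac equation}
\begin{equation}\label{NLD}
\D_m\Psi-V\,\Psi=\lambda\,\Psi\,,\qquad V=|\Psi|^{\frac2{p-1}}\,,
\end{equation}
with $\lambda=-m$ and $V=W_p$. Our main result is the following.

\begin{theorem}\label{Thm:critical}
Let $d\ge2$. The critical norm is given by
\[
\alpha_\star(p)^p=\|W_p\|_p^p=p^p\,\pi^{\frac d2}\Big(\frac{2m}{p-d}\Big)^{p-d}\,\frac{\Gamma(p-\frac d2)}{\Gamma(p)}\quad\text{if }p>d\,,\qquad\alpha_\star(d)=\frac d2\,|\mathbb S^d|^{\frac1d}\,.
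\]
For $p\ge d$ and $V\in\rL^p(\R^d,\R^+)\setminus\{0\}$, equality holds in
\begin{equation}\label{sharp}
\mu_\star(V)\le\frac{\|V\|_p}{\alpha_\star(p)}
\end{equation}
if and only if $p>d$ and $V$ is a positive multiple of a translate of $W_p$.
\end{theorem}

In particular, $\alpha_\star(2)=2\sqrt\pi$ if $d=2$ and $\alpha_\star(3)=3\,(\pi/2)^{2/3}$ if $d=3$. Since $K_{sV}=s\,K_V$, the Birman-Schwinger principle turns Theorem~\ref{Thm:critical} into a spectral statement.

\begin{corollary}
Let $p\ge d\ge2$ and $V\ge0$ with $\|V\|_p\le\alpha_\star(p)$. If $p>d$, assume that $V$ is not a translate of $W_p$. Then there is $\lambda_V>-m$ such that no operator $\D_m-sV$ with $0\le s\le1$ has an eigenvalue in $(-m,\lambda_V]$.
\end{corollary}

Behind Theorem~\ref{Thm:critical} lies a classification of the least energy solutions at the bottom of the gap. No symmetry is assumed.

\begin{theorem}\label{Thm:threshold}
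Let $p>d\ge2$ and let $\Psi\in\rL^{2p/(p-1)}(\R^d,\C^N)\setminus\{0\}$ solve~\eqref{NLD} with $\lambda=-m$ in the sense of distributions. Then $\|V\|_p\ge\|W_p\|_p$. Equality holds if and only if $\Psi$ is a translate of one of the spinors $\Psi_{p,\phi}$.
\end{theorem}

The closest earlier results concern the conformally invariant case $m=\lambda=0$, $p=d$. There the constant $\frac d2|\mathbb S^d|^{1/d}$ comes from the inequalities of O.~Hijazi~\cite{Hijazi} and C.~B\"ar~\cite{Bar}. Least energy solutions are classified in~\cite{BMW}, and R.L.~Frank and M.~Loss~\cite{FL1,FL2} have developed the method on $\R^d$ for zero modes. From these works we take the idea of passing from a spinor to its modulus by a refined Kato inequality. The mass breaks conformal invariance and creates terms that depend on the two components of the spinor separately. We show that a virial identity and a Pohozaev identity evaluate these terms exactly. What remains is a Gagliardo-Nirenberg inequality from the family of M.~Del Pino and J.~Dolbeault~\cite{DD}, whose optimizers are known.

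\medskip We now turn to the interior of the gap, where no explicit optimizer is known.

\begin{theorem}\label{Thm:symmetry}
Let $d\ge2$. There are numbers $\lambda_p<m$, for each $p>d$, and $p_0(\lambda_0)<\infty$, for each $\lambda_0\in(-m,m)$, with the following property. Assume that
\begin{enumerate}
\item[(i)] either $p>d$ and $\lambda_p<\lambda<m$,
\item[(ii)] or $p\ge p_0(\lambda_0)$ and $\lambda_0\le\lambda<m$.
\end{enumerate}
Then every optimal potential $V$ for $\alpha_D(\lambda,p)$ is, after a translation, radial and strictly decreasing. Every solution $\Psi\in\rH^1\setminus\{0\}$ of $(\D_m-V)\Psi=\lambda\Psi$ then has the form
\[
\Psi(x)=F(|x|)\,\phi+G(|x|)\,\ri\,\al\cdot\tfrac x{|x|}\,\phi\qquad\text{with}\quad\beta\phi=\phi\,,\quad F>0\,,\quad G\ge0\,.
\]
\end{theorem}

In these regimes the ground state therefore has the lowest angular momentum and no node, as suggested in~\cite{DGPV}. The proof rearranges the modulus of the upper component and shows that the gain from the spin coupling is smaller than the cost of asymmetry. It does not cover all pairs $(\lambda,p)$: see Appendix~\ref{App:open}.

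Symmetry should not be taken for granted. For potentials of the form $V\beta$, D.~Gontier and H.~Van Den Bosch~\cite{GV} find numerical evidence of symmetry breaking. On the other hand, H.~Ammari and J.~Qiu~\cite{AQ} prove a Faber-Krahn inequality for Dirac operators on simply connected planar domains. Our identity~\eqref{spin} is a relative of their ground state representation.

\paragraph{Structure of the paper} Section~\ref{Sec:prop} collects properties of the variational problem and of the solutions of~\eqref{NLD}. Theorems~\ref{Thm:critical} and~\ref{Thm:threshold} are proved in Section~\ref{Sec:critical}, and Theorem~\ref{Thm:symmetry} in Section~\ref{Sec:symmetry}. Appendix~\ref{App:open} lists what remains open.

\section{Properties of the nonlinear Dirac equation}\label{Sec:prop}

Integrals are taken over $\R^d$ unless otherwise stated. We use the notation
\[
a:=m-\lambda\,,\quad b:=m+\lambda\,,\quad p':=\tfrac p{p-1}\,,\quad q:=\tfrac{2p}{p+1}\,,\quad q':=\tfrac{2p}{p-1}\,,\quad\delta:=1-\tfrac dp\,,
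\]
and $P_\pm:=\frac12(1\pm\beta)$, $w_\pm:=P_\pm w$. The operator $\D$ exchanges the ranges of $P_+$ and $P_-$.

\subsection{The variational problem}\label{Sec:var}

The free resolvent is
\begin{equation}\label{resolvent}
R_0(\lambda):=(\D_m-\lambda)^{-1}=(\D+b\,P_+-a\,P_-)\,(-\Delta+ab)^{-1}\,.
\end{equation}
The form $\cQ_\lambda(w):=\langle w,R_0(\lambda)\,w\rangle$ is bounded on $\rL^q\subset\rH^{-1/2}$ and increases with $\lambda$. We have $\langle\xi,K_V(\lambda)\,\xi\rangle=\cQ_\lambda(\sqrt V\xi)$. By H\"older's inequality,
\begin{equation}\label{Holder}
\|\sqrt V\,\xi\|_q^2\le\|V\|_p\,\|\xi\|_2^2\,,
\end{equation}
and nontrivial equality forces $|\sqrt V\xi|^q$ to be proportional to $V^p$. Hence, as in~\cite[Section~3.1]{DGPV},
\begin{equation}\label{dual}
\frac1{\alpha_D(\lambda,p)}=\sup_{V\neq0}\frac{\mu_1(K_V(\lambda))}{\|V\|_p}=\sup_{w\neq0}\frac{\cQ_\lambda(w)}{\|w\|_q^2}\,.
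\end{equation}
Letting $\lambda\to-m$ gives~\eqref{sharp} and
\begin{equation}\label{dualstar}
\cQ_\star(w):=\lim_{\lambda\to(-m)_+}\cQ_\lambda(w)\le\frac{\|w\|_q^2}{\alpha_\star(p)}\,.
\end{equation}

We use~\cite[Theorem~3.1]{DGPV} in the following form: \emph{if $p>d$, the suprema in~\eqref{dual} are attained for every $\lambda\in(-m,m)$, and $\alpha_D(\lambda,p)\to0$ as $\lambda\to m$}.

Let $p>d$, let $V$ be optimal and let $\Psi$ be any eigenspinor with eigenvalue $\lambda$. Then $w=V\Psi$ is a maximizer in~\eqref{dual} and gives equality in~\eqref{Holder}. Normalize $\Psi$ so that $|w|^q=V^p$. Then $\|w\|_q^{2-q}=\alpha_D(\lambda,p)$, and the Euler-Lagrange equation reads $\Psi=R_0(\lambda)w=|w|^{q-2}w$. Thus $\Psi$ solves~\eqref{NLD}.

The next lemma is the elimination of the lower component that underlies the min-max principle of~\cite{DES}.

\begin{lemma}\label{Lem:Schur}
Let $V\ge0$ be bounded, with $\|V\|_p\le\alpha_D(\lambda,p)$. For all $\varphi=P_+\varphi\in\rH^1$,
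\[
\int\frac{|\D\varphi|^2}{b+V}\ge\int(V-a)\,|\varphi|^2\,.
\]
\end{lemma}
\begin{proof}
Let $\chi:=\D\varphi/(b+V)$, $w:=V(\varphi+\chi)$ and $h:=w_++\D w_-/b$. By~\eqref{resolvent},
\[
\cQ_\lambda(w)=\big\langle h,(a-\tfrac1b\Delta)^{-1}h\big\rangle-\tfrac1b\|w_-\|_2^2\ge2\Re\langle w_+,\varphi\rangle-a\|\varphi\|_2^2-\tfrac1b\|w_--\D\varphi\|_2^2\,.
\]
The right-hand side equals $\int(2V-a)|\varphi|^2-b\int|\chi|^2$. Since $K_V(\lambda)\le1$, the left-hand side is at most $\int V(|\varphi|^2+|\chi|^2)$. The claim follows.
\end{proof}

\subsection{Regularity and integral identities}

Let $p>d$ and $\lambda\in[-m,m)$. By a \emph{solution} we mean a distributional solution $\Psi\in\rL^{q'}\setminus\{0\}$ of~\eqref{NLD}. We set
\[
\varphi:=P_+\Psi\,,\quad\chi:=P_-\Psi\,,\quad F:=|\varphi|\,,\quad G:=|\chi|\,,\quad\rho:=|\Psi|\,,\quad A:=b+V\,,\quad B:=V-a\,,
\]
so that the equation becomes
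\begin{equation}\label{system}
\D\varphi=A\,\chi\,,\qquad\D\chi=B\,\varphi\,.
\end{equation}
The vector field $J$ with components $J_j:=\Re\langle\chi,\ri\,\alpha_j\varphi\rangle$ satisfies
\begin{equation}\label{J}
|J|\le F\,G\,,\qquad\div J=B\,F^2-A\,G^2\,.
\end{equation}
Finally, let
\[
X:=\int V^{p+1}\,,\qquad Y:=\int V^p\,,\qquad Z:=p'^{\,2}\int|\nabla\rho|^2\,,\qquad M:=b\int G^2\,,
\]
with $M:=0$ if $b=0$. Note that $V^p=V\rho^2$.

\begin{lemma}\label{Lem:reg}
A solution is of class $C^2$, tends to $0$ at infinity, and is real analytic on $\{\Psi\neq0\}$. It satisfies $\varphi\in\rH^1$ and $\|\nabla\Psi\|_2=\|\D\Psi\|_2<\infty$, and $\Psi\in\rH^1$ if $b>0$. Moreover,
\begin{gather}
\|V\|_\infty^p\le C_d\,(2m+\|V\|_\infty)^d\,Y\,,\label{sup}\\
\int A\,G^2=\int B\,F^2\,,\qquad a\int F^2=\delta\,Y+M\,.\label{identities}
\end{gather}
\end{lemma}
\begin{proof}
Since $V\in\rL^p$ with $p>d$, each step of the local elliptic bootstrap improves the reciprocal of the Lebesgue exponent of $\Psi$ by $\frac1d-\frac1p$. Hence $\Psi$ is bounded, H\"older continuous and vanishes at infinity. The nonlinearity is locally of class $C^{1,\gamma}$ for some $\gamma>0$, so $\Psi\in C^2$. It is analytic away from $0$, so $\Psi$ is analytic on $\{\Psi\neq0\}$ by~\cite{Morrey}.

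With $r^{-1}:=2m+\|V\|_\infty$ we have $|\D\Psi|\le\rho/r$. The rescaled interior estimate gives $\rho(x)^2\le C\,r^{-d}\int_{|y-x|<r}\rho^2$. Raising this to the power $p'\le2$ and using H\"older's inequality gives~\eqref{sup}.

If $b>0$, then $\Psi=R_0(\lambda)V\Psi\in\rL^q\cap\rL^\infty$, so that $\Psi\in\rH^1$. The first identity in~\eqref{identities} follows from~\eqref{J}.

If $b=0$, let $\zeta$ be a standard cut-off at radius $R$. Then $\int|\nabla\zeta|^2G^2\le C\,R^{d/p-2}\|\Psi\|_{q'}^2\to0$ as $R\to\infty$. Testing~\eqref{J} with $\zeta^2$ gives
\[
m\int\zeta^2F^2\le Y+\frac1m\int|\nabla\zeta|^2G^2\,.
\]
Hence $\varphi\in\rL^2$ and $\int|\nabla\zeta|\,|J|\to0$, which gives the first identity again. Now $\D\Psi=V\Psi-2m\varphi\in\rL^2$. Since $\Psi\in\rL^{q'}$ has no polynomial part, the Fourier transform shows that $\|\nabla\Psi\|_2=\|\D\Psi\|_2$. Also $\D\varphi=V\chi\in\rL^q$, so $\nabla\varphi\in\rL^q$ by the boundedness of the Riesz transforms.

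For the second identity, set $\mathcal H:=b\,G^2-a\,F^2+V^p/p'$, so that $\nabla\mathcal H=B\,\nabla F^2+A\,\nabla G^2$. By~\eqref{system}, the tensor
\[
\mathcal T_{jk}:=2\Re\langle\chi,-\ri\,\alpha_j\partial_k\varphi\rangle-\delta_{jk}\,(2A\,G^2-\mathcal H)
\]
satisfies $\sum_j\partial_j\mathcal T_{jk}=0$. It is integrable in both cases. Testing with $\zeta\,x_k$ shows that its trace has integral zero, that is,
\[
d\int\mathcal H=2\,(d-1)\int A\,G^2\,.
\]
Let $S:=a\int F^2-M$. Then $\int\mathcal H=Y/p'-S$, and the first identity gives $2\int AG^2=\int(AG^2+BF^2)=Y-S$. Hence $S=\delta\,Y$.
\end{proof}

\section{The critical constant}\label{Sec:critical}

\subsection{A gradient estimate}

\begin{proposition}\label{Prop:key}
Let $p>d$. There is $C=C(d,p,m)$ such that every solution with $\lambda\in[-m,0]$ satisfies
\begin{equation}\label{key}
Z\le X-2m\,Y+C\,(b\,Y+M)\,.
\end{equation}
If $\lambda=-m$ and $Z=X-2mY$, then on $\{\rho>0\}$ we have
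\begin{equation}\label{eqcase}
J=-\frac\ell{p-1}\,\rho\,\nabla\rho\qquad\text{and}\qquad F^2=\frac\ell p\,V\rho^2\,.
\end{equation}
\end{proposition}
\begin{proof}
We start with the standard argument for the refined Kato inequality, see~\cite{CGH,FL1}. The spinors $\Pi_j:=\partial_j\Psi-\frac\ri d\,\alpha_j\D\Psi$ satisfy
\[
\sum_j\alpha_j\Pi_j=0\,,\qquad\sum_j|\Pi_j|^2=|\nabla\Psi|^2-\tfrac1d\,|\D\Psi|^2\,.
\]
The first relation gives $|\Pi_1|^2\le(d-1)\sum_{j\ge2}|\Pi_j|^2$. After a rotation of the axes, this shows that $|\sum_je_j\Pi_j|^2\le\theta\sum_j|\Pi_j|^2$ for every unit vector $e$, where $\theta:=1-\frac1d$. By~\eqref{system} and $A-B=2m$,
\[
\Re\langle\Psi,\Pi_j\rangle=\rho\,\partial_j\rho+\tfrac{2m}d\,J_j\,.
\]
We integrate over $\{\rho>0\}$ and use $\|\nabla\Psi\|_2=\|\D\Psi\|_2$ to obtain
\begin{equation}\label{Kato}
\int\Big|\nabla\rho+\frac{2m}d\,\frac J\rho\Big|^2\le\theta^2\int|\D\Psi|^2\,.
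\end{equation}

Next we apply the identity
\begin{equation}\label{square1}
|u+v|^2=(1-\tau)\,|u|^2-\big(\tfrac1\tau-1\big)\,|v|^2+\tfrac1\tau\,|\tau u+v|^2\quad\text{with}\quad\tau:=\frac{p-d}{d\,(p-1)}\,.
\end{equation}
Here $1-\tau=\theta\,p'$ and $\frac1\tau-1=d\,\theta/\delta$. Dropping the last square and using $|J|\le FG$, we deduce from~\eqref{Kato} that
\begin{equation}\label{mid}
\frac Z{p'}\le\theta\int|\D\Psi|^2+\frac1d\cdot\frac{4m^2}\delta\int\frac{F^2G^2}{\rho^2}\,.
\end{equation}
With $\kappa:=\ell/p=\delta/(2m)$, we also have
\begin{equation}\label{square2}
\frac{F^2G^2}{\rho^2}=F^2-2\kappa\,VF^2+\kappa^2\,V^{p+1}-\frac{(F^2-\kappa\,V\rho^2)^2}{\rho^2}\,.
\end{equation}

All the integrals that remain are known. Indeed,~\eqref{identities} gives
\[
\int VF^2=\frac{1+\delta}2\,Y+M\,,\qquad\int VG^2=\frac{1-\delta}2\,Y-M\,.
\]
Since $|\D\Psi|^2=A^2G^2+B^2F^2$ and $a+b=2m$, we find
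\begin{align*}
\int|\D\Psi|^2&=(X-2mY)+(2-\delta)\,b\,Y-2m\,M\,,\\
\frac{4m^2}\delta\int\frac{F^2G^2}{\rho^2}&\le\delta\,(X-2mY)+\frac{2m}a\,b\,Y+\Big(\frac{4m^2}{a\,\delta}-4m\Big)M\,.
\end{align*}
We insert these in~\eqref{mid}. As $\theta+\delta/d=1/p'$ and $a\ge m$, this proves~\eqref{key}. If $b=0$ and equality holds, the squares dropped in~\eqref{square1} and~\eqref{square2} vanish, which is~\eqref{eqcase}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:threshold}}

We recall the result of~\cite[Theorem~1]{DD}. Let $d\ge2$ and $s>1$, with $s\le d/(d-2)$ if $d\ge3$. Consider the scale invariant inequality
\[
\|u\|_{2s}\le C\,\|\nabla u\|_2^{\vartheta}\,\|u\|_{s+1}^{1-\vartheta}\,,\qquad\vartheta=\frac{d\,(s-1)}{s\,(d+2-(d-2)\,s)}\,.
\]
With the best constant $C$, \emph{equality holds exactly for the multiples of $(\sigma^2+|x-x_0|^2)^{-1/(s-1)}$, with $\sigma>0$ and $x_0\in\R^d$}.

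We take $u=\rho$ and $s=\frac{p+1}{p-1}$, which is admissible because $p>d$. Then $\int\rho^{2s}=X$ and $\int\rho^{s+1}=Y$, and $|\Psi_{p,\phi}|$ is an optimizer. Let $X_\star$, $Y_\star$, $Z_\star$ be the values of $X$, $Y$, $Z$ for $\Psi_{p,\phi}$. Beta integrals and the identity $p'^{\,2}\,|\nabla|\Psi_{p,\phi}||^2=\frac p\ell W_p^p-W_p^{p+1}$ give
\[
Y_\star=\|W_p\|_p^p\,,\qquad\mathsf x_\star:=\frac{X_\star}{Y_\star}=\frac{m\,(2p-d)}{p-d}\,,\qquad\mathsf z_\star:=\frac{Z_\star}{Y_\star}=\frac{m\,d}{p-d}=\mathsf x_\star-2m\,.
\]
In terms of $\mathsf x:=X/Y$ and $\mathsf z:=Z/Y$, the inequality of~\cite{DD} reads
\begin{equation}\label{GN}
\frac Y{Y_\star}\ge\Big(\frac{\mathsf x}{\mathsf x_\star}\Big)^{p-\frac d2}\Big(\frac{\mathsf z}{\mathsf z_\star}\Big)^{-\frac d2}\,.
\end{equation}

Consider a solution with $\lambda\le0$. Proposition~\ref{Prop:key} says that
\[
\mathsf x\ge\mathsf z+2m\,\omega\,,\qquad\omega:=1-\frac C{2m}\Big(b+\frac MY\Big)\,.
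\]
If $\omega>0$, the weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{AMGM}
\frac{\mathsf x}{\mathsf x_\star}\ge\frac d{2p-d}\,\frac{\mathsf z}{\mathsf z_\star}+\frac{2\,(p-d)}{2p-d}\,\omega\ge\Big(\frac{\mathsf z}{\mathsf z_\star}\Big)^{\frac d{2p-d}}\,\omega^{\frac{2(p-d)}{2p-d}}\,.
\end{equation}
When we insert this in~\eqref{GN}, the powers of $\mathsf z$ cancel and we obtain
\begin{equation}\label{lower}
Y\ge\omega^{p-d}\,\|W_p\|_p^p\,.
\end{equation}
For $\lambda=-m$ we have $\omega=1$, which is the inequality of Theorem~\ref{Thm:threshold}.

Assume now that $\lambda=-m$ and $Y=Y_\star$. Then equality holds in~\eqref{key},~\eqref{GN} and~\eqref{AMGM}. After a translation, $V=c/(\sigma^2+|x|^2)$. Moreover $\mathsf x=\mathsf x_\star$, which gives $c/\sigma^2=p/\ell$. Then $Y=Y_\star$ gives $\sigma=\ell$, so $V=W_p$.

By~\eqref{eqcase}, $F=|P_+\Psi_{p,\phi}|$, $G=F\,|x|/\ell$ and $J=FG\,x/|x|$. Equality in the Cauchy-Schwarz inequality then forces $\chi=\ri\,\al\cdot x\,\varphi/\ell$. Since $\nabla F=-W_pF\,x/\ell$, the equation $\D\varphi=V\chi$ becomes $\D(\varphi/F)=0$. The spinor $\varphi/F$ is thus harmonic and bounded, hence equal to a constant $\phi$. So $\Psi=\Psi_{p,\phi}$. \qed

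\subsection{Proof of Theorem~\ref{Thm:critical} for $p>d$}

\noindent$\bullet$ \emph{Upper bound.} The spinor $\Psi=\Psi_{p,\phi}$ belongs to $\rH^1$. With $w:=W_p\Psi=(\D_m+m)\Psi$, we have $R_0(\lambda)w=\Psi+b\,R_0(\lambda)\Psi$. Since $b\,R_0(\lambda)\ge-1$,
\[
\cQ_\lambda(w)=\int W_p|\Psi|^2+b\,\|\Psi\|_2^2+b^2\,\langle\Psi,R_0(\lambda)\Psi\rangle\ge\int W_p|\Psi|^2\,.
\]
Hence $\mu_1(K_{W_p}(\lambda))\ge1$ for all $\lambda$. This gives $\mu_\star(W_p)\ge1$ and $\alpha_\star(p)\le\|W_p\|_p$.

\medskip\noindent$\bullet$ \emph{Lower bound.} For $\lambda<0$, let $V$ be an optimal potential, $\Psi$ an associated solution and $w=V\Psi$. We claim that $M\to0$ as $\lambda\to-m$. If $|E|\ge m$, then
\[
\frac1{E-\lambda-b}-\frac1{E-\lambda}=\frac b{(E-\lambda)\,(E-\lambda-b)}\ge\frac b{2\,(E-\lambda)^2}\,.
\]
By the spectral theorem and~\eqref{dual},
\[
\frac b2\,\|\Psi\|_2^2\le\cQ_{\lambda+b}(w)-\cQ_\lambda(w)\le\Big(\frac1{\alpha_D(\lambda+b,p)}-\frac1{\alpha_D(\lambda,p)}\Big)\,\alpha_D(\lambda,p)^{p+1}\,.
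\]
The right-hand side tends to $0$, because $\alpha_D(\cdot,p)$ has a finite positive limit at $-m$. This proves the claim. Thus $\omega\to1$ in~\eqref{lower}, where $Y=\alpha_D(\lambda,p)^p$. We conclude that $\alpha_\star(p)=\|W_p\|_p$ and that $W_p$ gives equality in~\eqref{sharp}.

\medskip\noindent$\bullet$ \emph{Equality cases.} Let $\|V\|_p=\alpha_\star(p)$ and $\mu_\star(V)=1$. The sets
\[
\big\{\xi\,:\,\|\xi\|_2\le1\,,\ \langle\xi,K_V(\lambda)\,\xi\rangle\ge1\big\}
\]
are nonempty and nested. They are weakly compact because $K_V(\lambda)$ is compact. If $\xi$ lies in their intersection, then $w=\sqrt V\xi$ gives equality in both~\eqref{Holder} and~\eqref{dualstar}. We multiply $w$ by a constant so that $|w|^q=V^p$. Then $\|w\|_q^{2-q}=\alpha_\star(p)$.

Let $\psi\in C_c^\infty(\R^d,\C^N)$ and $h:=(\D_m+m)\psi$. For $\lambda<0$, the symbol of $b\,R_0(\lambda)$ is bounded by $1$, and it tends to $0$ away from the origin as $\lambda\to-m$. By the Hausdorff-Young inequality, $R_0(\lambda)h=\psi+b\,R_0(\lambda)\psi\to\psi$ in $\rL^{q'}$. Therefore
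\[
\cQ_\star(w+\varepsilon h)=\cQ_\star(w)+2\varepsilon\Re\langle w,\psi\rangle+\varepsilon^2\langle h,\psi\rangle\,.
\]
Differentiating~\eqref{dualstar} at $\varepsilon=0$ gives $\Re\langle w,\psi\rangle=\Re\langle|w|^{q-2}w,h\rangle$. So $\Psi:=|w|^{q-2}w\in\rL^{q'}$ solves~\eqref{NLD} with $\lambda=-m$ and with the given potential $V$. By Theorem~\ref{Thm:threshold}, $V$ is a translate of $W_p$. \qed

\subsection{Proof of Theorem~\ref{Thm:critical} for $p=d$}

Here $q=2d/(d+1)$. Set $c_d:=\frac d2|\mathbb S^d|^{1/d}=\lim_{p\to d_+}\|W_p\|_p$, which does not depend on $m$. The Hardy-Littlewood-Sobolev inequality gives $\int|\widehat w|^2/|k|\le C\,\|w\|_q^2$. We also have
\begin{equation}\label{bsmall}
\frac b{|k|^2+ab}\le\frac{\sqrt{b/a}}{2\,|k|}\,.
\end{equation}
By~\eqref{resolvent}, dominated convergence and monotone convergence,
\begin{equation}\label{Qstar}
\cQ_\star(w)=\langle w,\D^{-1}w\rangle-2m\int\frac{|\widehat{w}_-(k)|^2}{|k|^2}\,dk\,.
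\end{equation}
For $\widehat w\in C_c^\infty(\R^d\setminus\{0\})$, apply~\eqref{dualstar} with $p>d$, let $p\to d$, and then let $m\to0$. By density we recover the known conformal inequality
\begin{equation}\label{conformal}
\langle w,\D^{-1}w\rangle\le\|w\|_q^2/c_d\qquad\forall\,w\in\rL^q\,.
\end{equation}
Equality holds for $w=\D\big[(1+|x|^2)^{-d/2}(1+\ri\,\al\cdot x)\phi\big]$. Concentrating this function by an $\rL^q$-preserving dilation amounts to replacing $(a,b)$ by $(\varepsilon a,\varepsilon b)$ in~\eqref{resolvent}. Letting $\varepsilon\to0$, dominated convergence gives $\alpha_D(\lambda,d)\le c_d$ for all $\lambda$.

For the converse, write $(-\Delta+ab)^{-1}$ as an integral of heat kernels. This shows that the kernel of $\D\,(-\Delta+ab)^{-1}$ is the kernel of $\D^{-1}$ multiplied by
\[
\frac1{\Gamma(d/2)}\int_0^\infty s^{\frac d2-1}\,e^{-s}\,e^{-\frac{ab\,|x-y|^2}{4s}}\,ds\,.
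\]
This is an average of Gaussians, so it equals $\int e^{\ri k\cdot(x-y)}\,d\nu(k)$ for a probability measure $\nu$. We apply~\eqref{conformal} to $e^{-\ri k\cdot x}w$, average in $k$, and use~\eqref{resolvent} and~\eqref{bsmall}. The result is
\[
\frac1{\alpha_D(\lambda,d)}\le\frac1{c_d}+C\,\sqrt{b/a}\,.
\]
Hence $\alpha_\star(d)=c_d$.

Finally, equality in~\eqref{sharp} would produce, as above, some $w\neq0$ with $\cQ_\star(w)=\|w\|_q^2/c_d$. By~\eqref{Qstar} and~\eqref{conformal}, $w_-=0$. But then $\cQ_\star(w)=\langle w,\D^{-1}w\rangle=0$, a contradiction. \qed

\section{Symmetry inside the gap}\label{Sec:symmetry}

This section is devoted to Theorem~\ref{Thm:symmetry}. By scaling, we take $m=1$. Let $V$ be optimal and let $\Psi$ be an eigenspinor, normalized as in Section~\ref{Sec:var}.

By~\eqref{sup}, $\|V\|_\infty\to0$ as $\lambda\to1$ for fixed $p>d$. Also, $\|V\|_\infty\le V_0(d)$ for all $p\ge2d$, because $\alpha_D(\lambda,p)\le\alpha_\star(p)$ and $\alpha_\star(p)\to2$ as $p\to\infty$. Given $\eta\in(0,1)$, we may therefore assume one of the following:
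\begin{itemize}
\item[(H1)] $b\ge1$ and $\|V\|_\infty\le\eta$,
\item[(H2)] $b\ge1+\lambda_0$, $\|V\|_\infty\le V_0(d)$ and $p\ge2+1/\eta$.
\end{itemize}
The positive constants $c$ and $C$ below depend only on $d$ and, under (H2), on $\lambda_0$. They do not depend on $\eta$, $p$ or $\lambda$.

\subsection{An averaged potential}

Let $\Omega:=\{F>0\}$, $z:=|\D\varphi|=AG$, and $\Phi:=\varphi/F$ on $\Omega$. Almost everywhere outside $\Omega$ we have $\nabla\varphi=0$, hence $\Psi=0$. Integrals involving $F$ can thus be restricted to $\Omega$. On each component of $\{\Psi\neq0\}$, the function $F^2$ is analytic and tends to $0$ at the boundary and at infinity. It follows that
\begin{equation}\label{nocrit}
\nabla F\neq0\quad\text{a.e.\ in }\Omega\,.
\end{equation}

For $s>0$ and $y\ge0$, let $\cV(s,y)$ be the positive root $v$ of $v^{p-1}=s^2+y^2/(b+v)^2$. Then $V=\cV(F,z)$ in $\Omega$. The graph of $\cV(s,\cdot)$ is parametrized by $t\ge0$ through $v^{p-1}=s^2(1+t^2)$ and $y=s\,(b+v)\,t$. Since $0\le dv/dt\le v/(p-1)$ and $dy/dt\ge s\,b$, we get $0\le\partial_y\cV\le\cV/((p-1)\,b\,s)$.

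For $0<s\le\max F$, we truncate $\cV$ by setting
\[
\widehat\cV:=\min\{\cV,\|V\|_\infty\}\ \text{ under (H1)}\,,\qquad\widehat\cV:=\min\big\{\cV,\|V\|_\infty,(1+\eta)\,s^{\frac2{p-1}}\big\}\ \text{ under (H2)}\,.
\]
In both cases,
\begin{equation}\label{Lip}
|\widehat\cV(s,y_1)-\widehat\cV(s,y_2)|\le C\,\eta\,|y_1-y_2|/s\,.
\end{equation}
The function $\widehat V:=\widehat\cV(F,z)\le V$ agrees with $V$ outside an exceptional set $E_*$. Under (H1), $E_*=\emptyset$. Under (H2),
\[
E_*:=\{F<\sigma_*G\}\qquad\text{with}\qquad1+\sigma_*^{-2}=(1+\eta)^{p-1}\,.
\]
Note that $\sigma_*\le1$, and that $\sigma_*\to0$ as $p\to\infty$ for fixed $\eta$.

Let $\widetilde V=v(F)$ be the conditional expectation of $\widehat V$ given $F$, for the Lebesgue measure on $\Omega$. We fix a Borel version of $v$ that lies between $s^{2/(p-1)}$ and the truncation level. Set $\widehat A:=b+\widehat V$, $\widetilde A:=b+\widetilde V$ and $H(s):=\int_0^s2t\,(b+v(t))^{-1}\,dt$. Then
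\begin{equation}\label{osc}
|\widehat A-\widetilde A|\le C\,\eta\,,\qquad c\,F^2\le H(F)\le(1+C\eta)\,F^2/\widetilde A\,.
\end{equation}
For the last bound under (H2), we used $b+v(s)\le(1+\eta)\,(s/t)^{2/(p-1)}\,(b+v(t))$ for $t\le s$.

\subsection{Two lower bounds for the kinetic energy}

For a $C^2$ spinor field $\psi$, let $\cY_j[\psi]:=\Re\langle\psi,\partial_j\psi-\ri\,\alpha_j\D\psi\rangle$. The anticommutation rules give
\begin{equation}\label{Y}
\div\cY[\psi]=|\nabla\psi|^2-|\D\psi|^2\,.
\end{equation}

\begin{lemma}\label{Lem:spin}
If $\eta$ is small enough, then
\[
\int\frac{z^2}{\widetilde A}\ge\int\frac{|\nabla F|^2}{\widetilde A}+c\int F^2\,|\nabla\Phi|^2\,.
\]
\end{lemma}
\begin{proof}
We have $z^2=|\nabla F|^2+F^2|\D\Phi|^2-2F\,\nabla F\cdot\cY[\Phi]$ and $2F\,\nabla F/\widetilde A=\nabla H(F)$. Test~\eqref{Y} with $(H(F)-\varepsilon)_+$, which has compact support in $\Omega$, and let $\varepsilon\to0$. As $F\,|\nabla\Phi|\le|\nabla\varphi|\in\rL^2$, this gives
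\begin{equation}\label{spin}
\int\frac{z^2}{\widetilde A}=\int\frac{|\nabla F|^2}{\widetilde A}+\int\Big(H(F)\,|\nabla\Phi|^2+\Big(\frac{F^2}{\widetilde A}-H(F)\Big)\,|\D\Phi|^2\Big)\,.
\end{equation}
We conclude with $|\D\Phi|^2\le d\,|\nabla\Phi|^2$ and~\eqref{osc}.
\end{proof}

The second bound transplants a radial Riccati function to the level sets of $F$, in the spirit of the Bossel-Daners method~\cite{Daners}. Let $F^*$ be the symmetric decreasing rearrangement of $F$. Let $V^*:=v(F^*)$ on $\{F^*>0\}$ and $V^*:=0$ elsewhere, and set $A^*:=b+V^*$, $B^*:=V^*-a$. By Jensen's inequality, $\|V^*\|_p\le\|V\|_p$. Lemma~\ref{Lem:Schur}, applied to $u\,\phi$ with a constant spinor $\phi$, gives
\begin{equation}\label{scalar}
\int\frac{|\nabla u|^2}{A^*}\ge\int B^*u^2\qquad\forall\,u\in\rH^1(\R^d,\R)\,.
\end{equation}

\begin{lemma}\label{Lem:Riccati}
There is a function $\bar z$ of $F$ such that $0\le\bar z\le C\,F$ and
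\[
\int\frac{|\nabla F|^2}{\widetilde A}\ge\int(\widehat V-a)\,F^2+\int\frac{(|\nabla F|-\bar z)^2}{\widetilde A}\,.
\]
\end{lemma}
\begin{proof}
Let $u$ be the regular radial solution of $\div(\nabla u/A^*)+B^*u=0$ with $u(0)=1$. If $u$ had a first zero, its extension by $0$ beyond that radius would give equality in~\eqref{scalar}. It would then solve the equation on $\R^d$, contradicting uniqueness for the radial equation. So $u>0$, and $T:=-u'/(A^*u)$ solves
\[
T'+\frac{d-1}r\,T=B^*+A^*\,T^2\quad\text{on }(0,\infty)\,,\qquad T(0)=0\,.
\]

We claim that $|T|\le C$. Where $T<0$ we have $T'\ge b\,T^2-a$, so $T\ge-\sqrt{a/b}$. Where $0\le T\le1$ we have $T'\le C$, so $T\le1$ on $[0,c]$. For $r\ge c$ and $T\ge0$ we have $T'\ge b\,T^2-C\,T-a$. Since $T$ does not blow up, it is bounded above, which proves the claim.

An integration by parts now gives
\[
\int B^*F^{*2}=\int\big(2\,T\,F^*|\nabla F^*|-A^*T^2F^{*2}\big)\le\int\big(2\,T_+F^*|\nabla F^*|-A^*T_+^2F^{*2}\big)\,.
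\]
By~\eqref{nocrit}, $F^*$ is strictly decreasing where it is positive, so $T_+=t(F^*)$ there for some Borel function $t$. Set $\bar z:=\widetilde A\,t(F)\,F$. The coarea formula and the isoperimetric inequality give $\int t(F^*)\,F^*|\nabla F^*|\le\int t(F)\,F\,|\nabla F|$. The other terms are handled by equimeasurability, and we obtain
\[
\int(\widehat V-a)\,F^2=\int(\widetilde V-a)\,F^2=\int B^*F^{*2}\le\int\frac{2\,\bar z\,|\nabla F|-\bar z^2}{\widetilde A}\,.\qedhere
\]
\end{proof}

Define the remainder
\[
\cR:=\int\big((|\nabla F|-\bar z)^2+F^2\,|\nabla\Phi|^2\big)\,.
\]
Since $\big|z-|\nabla F|\big|\le F\,|\D\Phi|$, we have $\|z-\bar z\|_2^2\le C\,\cR$. We combine the two lemmas with the identity $\int z^2/A=\int(V-a)F^2$ from~\eqref{identities}. This gives
\begin{equation}\label{balance}
c\,\cR\le\int z^2\Big(\frac1{\widetilde A}-\frac1A\Big)+\int(V-\widehat V)\,F^2\le\int z^2\Big(\frac1{\widetilde A}-\frac1{\widehat A}\Big)+C\int_{E_*}G^2\,.
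\end{equation}

\subsection{Estimates of the error terms}

\begin{lemma}\label{Lem:error1}
We have $\displaystyle\int z^2\Big(\frac1{\widetilde A}-\frac1{\widehat A}\Big)\le C\,\eta\,\cR$.
\end{lemma}
\begin{proof}
Write $z^2=\bar z^2+(z-\bar z)^2+2\,\bar z\,(z-\bar z)$. The contribution of $\bar z^2$ is nonpositive by the conditional Jensen inequality, since $\bar z$ is a function of $F$. The contribution of $(z-\bar z)^2$ is at most $C\eta\,\cR$ by~\eqref{osc}. The last one is at most $C\,\|z-\bar z\|_2\,\|\bar z\,(\widehat V-\widetilde V)\|_2$. The conditional expectation is the best $\rL^2(\bar z^2dx)$ approximation by functions of $F$. Hence, by~\eqref{Lip} and $\bar z\le CF$,
\[
\|\bar z\,(\widehat V-\widetilde V)\|_2\le\big\|\bar z\,\big(\widehat\cV(F,z)-\widehat\cV(F,\bar z)\big)\big\|_2\le C\,\eta\,\|z-\bar z\|_2\,.\qedhere
\]
\end{proof}

On $E_*$ the upper component is very small and may vanish. To control this set we use the equation for the lower component.

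\begin{lemma}\label{Lem:error2}
Assume \emph{(H2)}. There is $\sigma_1=\sigma_1(d,\lambda_0)\in(0,1]$ such that, if $\sigma_*<\sigma_1$,
\[
\int_{E_*}G^2\le\frac{C\,\cR}{\log(\sigma_1/\sigma_*)}\,.
\]
\end{lemma}
\begin{proof}
Let $\sigma:=F/G$ and $E:=\{F<\sigma_1G\}$. Since $z\ge b\,G$ and $\bar z\le CF$, we can choose $\sigma_1$ so that $\bar z\le z/2$ and $AG^2-BF^2\ge b\,G^2/2$ on $E$. The first property gives
\begin{equation}\label{onE}
\int_E\big(G^2+|\nabla F|^2\big)\le C\,\cR\,.
\end{equation}

We now test~\eqref{Y} and~\eqref{J} with Lipschitz functions of $\sigma$ that vanish outside $E$. To justify this, multiply them by a cut-off in $\rho/\varepsilon$, which has compact support in $\{\rho>0\}$. The resulting errors are bounded by $C\int_{\{\varepsilon<\rho<2\varepsilon\}}(|\nabla\Psi|^2+\rho^2)$ and vanish as $\varepsilon\to0$.

By~\eqref{system} and~\eqref{Y}, $\cY[\chi]=G\,\nabla G-B\,J$ and $\div\cY[\chi]\ge-B^2F^2$. We test with $(\sigma_1^2-\sigma^2)_+$ and use $\sigma\,\nabla G=\nabla F-G\,\nabla\sigma$ to get
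\[
2\int_EG^2|\nabla\sigma|^2\le\sigma_1^2\int_EB^2F^2+2\int_EG\,|\nabla\sigma|\,\big(|\nabla F|+|B|\,\sigma\,F\big)\,.
\]
Together with~\eqref{onE}, this shows that $\int_EG^2|\nabla\sigma|^2\le C\,\cR$.

Finally, let $L:=\log(\sigma_1/\sigma_*)$ and test~\eqref{J} with $\min\{1,L^{-1}\log_+(\sigma_1/\sigma)\}$, which equals $1$ on $E_*$. Since $|J|/\sigma\le G^2$, we obtain
\[
\frac b2\int_{E_*}G^2\le\frac1L\int_EG^2\,|\nabla\sigma|\le\frac{C\,\cR}L\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:symmetry}}

We first fix $\eta$ small and then, under (H2), take $p$ large. By Lemmas~\ref{Lem:error1} and~\ref{Lem:error2}, the right-hand side of~\eqref{balance} is at most $c\,\cR/2$. Hence $\cR=0$ and $E_*$ has measure zero.

It follows that $\Phi$ is locally constant on $\Omega$ and that $z=|\nabla F|=\bar z$. So $V=\widehat\cV(F,\bar z)$ is a function of $F$, and $V=\widetilde V$ a.e.\ in $\Omega$. By~\eqref{identities} and~\eqref{scalar},
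\[
\int\frac{|\nabla F|^2}{\widetilde A}=\int B\,F^2=\int B^*F^{*2}\le\int\frac{|\nabla F^*|^2}{A^*}\,.
\]
Thus $u:=\int_0^F(b+v(s))^{-1/2}\,ds$ gives equality in the P\'olya-Szeg\H{o} inequality $\|\nabla u^*\|_2\le\|\nabla u\|_2$.

The theorem of Brothers and Ziemer~\cite{BZ} states that $u$ is then a translate of $u^*$, provided that $\{\nabla u^*=0,\ 0<u^*<\max u\}$ has measure zero. This condition holds here, because~\eqref{nocrit} and the coarea formula make the distribution function of $u$ locally absolutely continuous on $(0,\infty)$.

After a translation, $F$ is therefore radial and decreasing. The set $\Omega$ is connected, and $\varphi=F\phi$ for a constant $\phi$. Then $V=\cV(F,|F'|)$ is radial, and~\eqref{system} gives $\chi=G\,\ri\,\al\cdot\frac x{|x|}\,\phi$ with
\[
F'=-A\,G\,,\qquad G'+\frac{d-1}r\,G=B\,F\,.
\]
At a first zero of $F$ we would have $F'=0$, hence $G=0$. This is impossible for a nontrivial solution of this linear system, so $F>0$. Finally,
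\[
(F^2+G^2)'=-4\,F\,G-\frac{2\,(d-1)}r\,G^2\,,
\]
which is negative almost everywhere by~\eqref{nocrit}. Hence $V$ is strictly decreasing. The argument applies to every eigenspinor, and the centre of symmetry is always the maximum point of $V$. \qed

\appendix
\section{Open questions}\label{App:open}

Theorem~\ref{Thm:critical} is complete for the bottom of the gap. Inside the gap, our results fall short of the full symmetry statement, and the following questions remain.
\begin{itemize}
\item Are optimal potentials radial for all $p>d$ and all $\lambda\in(-m,m)$? We prove this only under the assumptions of Theorem~\ref{Thm:symmetry}. The constants of Section~\ref{Sec:symmetry} degenerate as $\lambda\to-m$, while the argument of Section~\ref{Sec:critical} is sharp only at $\lambda=-m$.
\item Is the optimal potential unique up to translations for $\lambda>-m$? Where Theorem~\ref{Thm:symmetry} applies, this is now a question about a radial system of ordinary differential equations.
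\item For $p=d$, we have shown that $\alpha_D(\lambda,d)\le\frac d2|\mathbb S^d|^{1/d}$ throughout the gap. For which $\lambda$ is this inequality strict?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AQ} H.~Ammari and J.~Qiu, On the Dirac Faber-Krahn conjecture, arXiv:2610.08665 (2026).
\bibitem{Bar} C.~B\"ar, Lower eigenvalue estimates for Dirac operators, \emph{Math. Ann.} 293 (1992), 39--46.
\bibitem{BMW} W.~Borrelli, A.~Malchiodi and R.~Wu, Ground state Dirac bubbles and Killing spinors, \emph{Comm. Math. Phys.} 383 (2021), 1151--1180.
\bibitem{BZ} J.E.~Brothers and W.P.~Ziemer, Minimal rearrangements of Sobolev functions, \emph{J. Reine Angew. Math.} 384 (1988), 153--179.
\bibitem{CGH} D.M.J.~Calderbank, P.~Gauduchon and M.~Herzlich, Refined Kato inequalities and conformal weights in Riemannian geometry, \emph{J. Funct. Anal.} 173 (2000), 214--255.
\bibitem{Daners} D.~Daners, A Faber-Krahn inequality for Robin problems in any space dimension, \emph{Math. Ann.} 335 (2006), 767--785.
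\bibitem{DD} M.~Del Pino and J.~Dolbeault, Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions, \emph{J. Math. Pures Appl.} 81 (2002), 847--875.
\bibitem{DES} J.~Dolbeault, M.J.~Esteban and \'E.~S\'er\'e, On the eigenvalues of operators with gaps. Application to Dirac operators, \emph{J. Funct. Anal.} 174 (2000), 208--226.
\bibitem{DGPV} J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch, Keller and Lieb-Thirring estimates of the eigenvalues in the gap of Dirac operators, \emph{Rev. Mat. Iberoam.} 40 (2024); arXiv:2210.03091.
\bibitem{FL1} R.L.~Frank and M.~Loss, Which magnetic fields support a zero mode?, \emph{J. Reine Angew. Math.} 788 (2022), 1--36.
\bibitem{FL2} R.L.~Frank and M.~Loss, A sharp criterion for zero modes of the Dirac equation, \emph{J. Eur. Math. Soc.}
\bibitem{GV} D.~Gontier and H.~Van Den Bosch, The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials, arXiv:2610.36240 (2026).
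\bibitem{Hijazi} O.~Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors, \emph{Comm. Math. Phys.} 104 (1986), 151--162.
\bibitem{Keller} J.B.~Keller, Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation, \emph{J. Math. Phys.} 2 (1961), 262--266.
\bibitem{LT} E.H.~Lieb and W.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.
\bibitem{Morrey} C.B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I, \emph{Amer. J. Math.} 80 (1958), 198--218.
\end{thebibliography}

\end{document}
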